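\documentclass[12pt]{article}
\usepackage[hmargin=1.1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{conj}{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\thetable}{\Roman{table}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
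\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\wild}{wd}

\title{Hurwitz-type bounds over a fixed finite field\\ via Frobenius equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hurwitz's linear bound on the number of automorphisms of a function field of genus $g$ fails in positive characteristic, where this number can be of order $g^4$. In the classical examples, however, the field of definition of the automorphisms grows with the genus. Stichtenoth, Xing and Xing conjectured that a linear bound does hold over each fixed finite field $\F_q$. In this paper, we disprove this conjecture for every $q$ by exhibiting function fields of unbounded genus with more than $g\,q^{\sqrt{\log_q g}}$ automorphisms over $\F_q$. We also prove that the conjectured exponent is correct: for fixed $q$, every function field of genus $g$ has at most $g^{1+o(1)}$ automorphisms over $\F_q$. Moreover, a linear bound holds for all automorphism groups whose composition factors are linear groups of bounded degree.
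\end{abstract}

\section{Introduction}
Automorphisms of function fields over finite fields are used to construct transitive codes \cite{St06} and to fold algebraic geometry codes for list decoding \cite{GX15}. In these applications the constant field $\F_q$ is fixed, the genus grows, and only the automorphisms defined over $\F_q$ are available. One would therefore like to know how large $\Aut(F/\F_q)$ can be for a function field $F/\F_q$ of genus $g\ge2$.

Over an algebraically closed field this question has a long history (see \cite[Chapter 11]{HKT08}). In characteristic zero there are at most $84(g-1)$ automorphisms by a theorem of Hurwitz, and the same bound holds in characteristic $p$ for groups of order prime to $p$. In 1973, Stichtenoth proved the general bound $16g^4$, with the Hermitian function fields as the only exceptions \cite{St73}. In 1978, Henn lowered it to $8g^3$ outside four families \cite{He78}. For ordinary function fields, Nakajima obtained the bound $84g(g-1)$ \cite{Na87}.

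The study of a fixed finite constant field is more recent. Ma and Xing \cite{MX19} observed that Henn's families give exceptions of only bounded genus over $\F_q$, and they showed that abelian subgroups of $\Aut(F/\F_q)$ have order $O(g/\log g)$. The optimal constant in the latter bound was found in \cite{MXX26}. In 2026, Stichtenoth, Xing and Xing \cite{SXX26} proved linear bounds for $p$-groups, solvable groups and $p$-solvable groups, and they proposed the following.

\begin{conj}[\cite{SXX26}]
For each prime power $q$ there is a constant $C_q$ such that $|\Aut(F/\F_q)|\le C_q(g-1)$ for all function fields $F$ with full constant field $\F_q$ and genus $g\ge2$.
\end{conj}

For the full group of an arbitrary function field, the earlier upper bounds known to us are inherited from the algebraic closure and have exponent larger than two. Thus even the exponent of $g$ was undetermined.

\subsection{Our main results and techniques}
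We show that the conjecture is false for every $q$. For each $n\ge3$, the splitting field of
\[X^{(q^n-1)/(q-1)}+tX+t\]
over $\F_q(t)$ has full constant field $\F_q$, genus $g\ge2$, and more than $2q^n(g-1)$ automorphisms over $\F_q$. This number exceeds $g\,q^{\sqrt{\log_qg}}$ (Theorem \ref{thm:lower}).

In the other direction, we prove that for every $\varepsilon>0$ and every $F/\F_q$ of genus $g\ge 2$,
\[|\Aut(F/\F_q)|\le C(q,\varepsilon)\,g^{1+\varepsilon}.\]
Hence the optimal exponent over a fixed finite field is $1$, whereas it is $4$ over the algebraic closure. We also prove a linear bound for all groups whose composition factors embed in $\GL_n$, over arbitrary fields, for a fixed $n$ (Theorem \ref{thm:upper}). Table \ref{tab:1} compares these results with the earlier ones.

The constants in our upper bounds are ineffective, and the bound $g^{1+\varepsilon}$ uses the classification of finite simple groups. The factor $\exp(c\sqrt{\log g})$ in our examples is optimal, up to the value of $c$, among groups whose classical composition factors are defined over fields of bounded size. We do not know whether it is optimal among all groups.

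Our examples are of the type studied by Abhyankar \cite{Ab94}, who realized $\GL_n(\F_q)$ and $\PGL_n(\F_q)$ by trinomials. What matters here is their small genus. Only two places ramify. At one of them, the inertia group is a cyclic group permuting the points of the projective space regularly. At the other, the second ramification group is trivial.

For the upper bound, we first reduce to simple groups by extending the chief series argument of \cite{SXX26}. Alternating and classical groups of large degree have subgroups of small index whose fixed fields must have genus at least two, and this suffices for them. The difficult case is that of groups of bounded rank over a large field of characteristic $p$. We treat it by a local theorem: the quotients of the different exponent by the ramification index, taken over all Galois extensions of $\F_q((x))$ with group inside $\GL_n$, form a well-ordered set (Theorem \ref{thm:local}).

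To prove this theorem, we describe the extensions by Frobenius equations with boundedly many coefficients and show that the orders of the upper ramification groups can only drop under specialization. Two ingredients have classical sources. Our reduced forms are an associative version of those in Abrashkin's nilpotent Artin--Schreier theory \cite{Abr95}. Detecting the upper numbering by perturbing a uniformizer follows the viewpoint of Krasner, Deligne \cite{De84} and Abbes--Saito \cite{AS02}.

\begin{table}[t]
\centering\small
\caption{Orders of subgroups of $\Aut(F/\F_q)$ for fixed $q$}\label{tab:1}
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
Groups & Order & Reference\\ \midrule
Abelian & $\le(2+o(1))g/\log_qg$ & \cite{MXX26}\\
$p$-groups & $\le5q(g-1)$ & \cite{SXX26}\\
Solvable, $q\ge4$ & $\le12q^2(q-1)(g-1)$ & \cite{SXX26}\\
$p$-solvable, $q\ge4$ & $\le21q^2(q-1)(g-1)$ & \cite{SXX26}\\
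Arbitrary, $g$ large & $<8g^3$ & \cite{He78,MX19}\\ \midrule
Composition factors in $\GL_n$ & $\le C(q,n)(g-1)$ & Theorem \ref{thm:upper}\\
Arbitrary & $\le g^{1+o(1)}$ & Theorem \ref{thm:upper}\\
Our examples & $>g\,q^{\sqrt{\log_qg}}$ & Theorem \ref{thm:lower}\\ \bottomrule
\end{tabular}
\end{table}

\subsection{Organization of this paper}
Section \ref{sec:2} collects the facts that we need on function fields, ramification, Hahn series, Frobenius equations and finite groups. Section \ref{sec:3} proves the local theorem and deduces the upper bounds. Section \ref{sec:4}, which is independent of Section \ref{sec:3}, gives the counterexamples and some of their parameters.

\section{Preliminaries}\label{sec:2}
Throughout, $q$ is a power of the prime $p$. Tensor products, linear spans and dimensions are taken over $\F_q$ unless stated otherwise. Algebras are associative $\F_q$-algebras with identity. The absolute Galois group of a field $E$ is denoted by $G_E$.

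\subsection{Global function fields}
Let $F$ be a function field of genus $g(F)$ with full constant field $\F_q$, and let $G$ be a finite subgroup of $\Aut(F/\F_q)$. For a place $P$ of the fixed field $F^G$, let $e_P$ and $d_P$ be its ramification index and different exponent in $F$. The Hurwitz genus formula \cite[Theorem 3.4.13]{St09} reads
\begin{equation}\label{eq:hur}
\frac{2g(F)-2}{|G|}=2g(F^G)-2+\sum_P\frac{d_P}{e_P}\deg P .
\end{equation}
We have $d_P/e_P\ge1/2$ whenever $P$ is ramified. Dropping the sum gives
\begin{equation}\label{eq:sub}
g(F)-1\ge|G|\,(g(F^G)-1).
\end{equation}
A function field of genus at most one over $\F_q$ has a rational place. Its automorphism group is $\PGL_2(\F_q)$ in genus zero, and has order at most $24(q+1+2\sqrt q)$ in genus one. Hence
\begin{equation}\label{eq:kappa}
|\Aut(F/\F_q)|\le\kappa:=24q^3\qquad\text{if }g(F)\le1 .
\end{equation}

\subsection{Ramification groups}
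We refer to \cite[Chapters III--VI]{Se79} for this subsection. Let $K=\F_q((x))$, with valuation normalized by $v(x)=1$. For a finite separable extension $L/K$ with ramification index $e(L/K)$ and different exponent $d(L/K)$, put $\delta(L/K)=d(L/K)/e(L/K)$. For an intermediate field $K'$, transitivity of the different gives
\begin{equation}\label{eq:trans}
\delta(L/K)=\frac{d(K'/K)+\delta(L/K')}{e(K'/K)} .
\end{equation}

Suppose that $L/K$ is Galois with group $G$ and inertia group $I$ of order $e$. Let $\pi$ be a uniformizer of $L$, and put $i(\sigma)=e\,v(\sigma\pi-\pi)$ for $\sigma\in I$. For real $r\ge0$, let $G_r=\{\sigma\in I: i(\sigma)\ge r+1\}$. The upper ramification groups are defined by $G^{\mH(r)}=G_r$, where
\begin{equation}\label{eq:herbrand}
\mH(r)=-1+\frac1e\sum_{\sigma\in I}\min\{i(\sigma),r+1\}
\end{equation}
is the Herbrand function. They are compatible with quotients, and so define subgroups $G_K^u$ of $G_K$. For a continuous homomorphism $\rho$ from $G_K$ to a finite group, we put
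\[\wild(\rho)=\int_0^\infty\Big(1-\frac1{|\rho(G_K^u)|}\Big)\,du .\]
If $L$ is the fixed field of $\ker\rho$, then Hilbert's different formula becomes
\begin{equation}\label{eq:delta}
\delta(L/K)=1-\frac1{e(L/K)}+\wild(\rho).
\end{equation}
If $K'=K(x^{1/N})$ with $p\nmid N$, then $G_{K'}^{Nu}=G_K^u$ for $u>0$, and therefore
\begin{equation}\label{eq:tame}
\wild(\rho|_{G_{K'}})=N\wild(\rho).
\end{equation}

\subsection{Well-ordered sets and Hahn series}
A subset of $\R$ is \emph{well-ordered} if it contains no infinite strictly decreasing sequence. This property is preserved by finite unions, by multiplication by a positive number, and by forming the sumset of two sets. If a set of nonnegative numbers is well-ordered, then so is the set of all finite sums of its elements, because a bounded sum has boundedly many nonzero terms.

Let $\Gamma$ be an additive subgroup of $\R$ and let $W$ be an abelian group. We write $W((\Gamma))$ for the group of formal series $f=\sum_{\gamma\in\Gamma}f_\gamma x^\gamma$ with $f_\gamma\in W$ and well-ordered support. The least exponent in the support is denoted by $v(f)$. If $W$ is a ring, then so is $W((\Gamma))$. If $W$ is a field, then $W((\Gamma))$ is a complete valued field. We have $\F_q((\Z))=K$, and $\Fb((\Q))$ is algebraically closed (see \cite{Po93}).

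\subsection{Frobenius equations}
Let $\Lambda$ be a finite-dimensional algebra and let $E\supseteq\F_q$ be a field. Denote by $\varphi$ the endomorphism of $\Lambda\otimes E^{\sep}$ which is the identity on $\Lambda$ and the $q$-th power map on $E^{\sep}$. Part (i) below is Lang's theorem \cite{La56}, and part (ii) is Hilbert's Theorem 90 \cite[Chapter X, \S1]{Se79}.

\begin{prop}\label{prop:lang}
Let $\bU$ be the unit group of $\Lambda$, or the group $1+J$ for a nilpotent ideal $J$ of $\Lambda$, regarded as a connected algebraic group over $\F_q$.
\begin{itemize}
\item[\rm(i)] For $a\in\bU(E)$, each of the equations $\varphi(y)=ay$ and $\varphi(y)=ya$ has a solution in $\bU(E^{\sep})$.
\item[\rm(ii)] Every continuous homomorphism $G_E\to\bU(\F_q)$ has the form $\sigma\mapsto y^{-1}\sigma(y)$ with $y\in\bU(E^{\sep})$. For such $y$ we have $\varphi(y)y^{-1}\in\bU(E)$.
\end{itemize}
\end{prop}

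If $\varphi(y)=ay$, then $\rho_a(\sigma)=y^{-1}\sigma(y)$ defines a homomorphism $\rho_a:G_E\to\bU(\F_q)$. Up to conjugacy, it does not depend on $y$, and it does not change when $a$ is replaced by $\varphi(h)ah^{-1}$ with $h\in\bU(E)$. Its formation is compatible with embeddings of $E$ into larger fields and with tensor products.

\subsection{Finite groups}
For a finite group $G$, let $\mu(G)$ be the least $n$ such that $G$ embeds in $\GL_n(k)$ for some field $k$. A finite subgroup of $\GL_n(k)$ with $k$ of characteristic $p$ also embeds in $\GL_n$ over a finite field of characteristic $p$. To see this, reduce the ring generated by the matrix entries modulo a suitable maximal ideal.

We need the theorem of Chermak and Delgado \cite[Theorem 1.41]{Is08}: a finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^2$. We also need the following consequences of the classification of finite simple groups (see \cite[Chapters 2, 4 and 5]{KL90}).

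\begin{prop}\label{prop:cfsg}
There is an absolute constant $\mu_0$ such that each finite simple group $T$ satisfies at least one of the following.
\begin{itemize}
\item[\rm(a)] $\mu(T)\le\mu_0$.
\item[\rm(b)] $T$ is an alternating group $A_m$. In this case $\mu(T)\le m$.
\item[\rm(c)] $T$ is classical, that is, the quotient by scalars of a group $S$ of type $\SL$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ with natural module $\F_\ell^m$. In this case $\mu(T)\le m^2$. If $m\ge2s+2\ge10$, then $|T|\ge\ell^{m^2/4}$, and there is an $s$-dimensional $\F_\ell$-subspace $U$ whose stabilizer in $S$ induces on $U$ a group containing $\SL(U)$.
\end{itemize}
\end{prop}

Case (a) covers the cyclic, exceptional and sporadic groups. In (c), one takes any $U$ in type $\SL$ and a totally singular $U$ in the other types.

\section{Upper bounds for automorphism groups over $\F_q$}\label{sec:3}
We first develop a way to read off the orders of ramification groups from a Frobenius equation. We then apply it to families of equations, and finally return to global function fields.

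\subsection{Reduced Frobenius equations}
Fix a subgroup $\Gamma$ of $\R$. A Hahn series is called \emph{reduced} if every nonzero exponent in its support is negative and lies outside $q\Gamma$. For an automorphism $\theta$ of an abelian group $W$, define an endomorphism of $W((\Gamma))$ by
\[\Phi_\theta\Big(\sum f_\gamma x^\gamma\Big)=\sum\theta(f_\gamma)x^{q\gamma}.\]

\begin{lemma}\label{lem:add}
{\rm(i)} For each $f\in W((\Gamma))$ there is $\eta\in W((\Gamma))$ such that $f+\Phi_\theta(\eta)-\eta$ is reduced and $v(\eta)\ge\min\{0,v(f)\}$.

{\rm(ii)} If $\Phi_\theta(\eta)-\eta$ is reduced, then $\eta$ is constant.
\end{lemma}
\begin{proof}
(i) Let $f_+$ and $f_-$ be the parts of $f$ with positive and negative exponents. Define $\Psi$ termwise by $\Psi(wx^\gamma)=\theta^{-1}(w)x^{\gamma/q}$ for $\gamma\in q\Gamma$, and $\Psi(wx^\gamma)=0$ otherwise. Put
\[\eta=\sum_{j\ge0}\Phi_\theta^j(f_+)-\sum_{j\ge1}\Psi^j(f_-).\]
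In the first sum, only finitely many summands have an exponent below any given real number. In the second sum, all exponents are negative, and only finitely many summands have an exponent below any given negative number. Hence both sums are Hahn series, and the bound on $v(\eta)$ is clear. The operator $\Pi=1-\Phi_\theta\Psi$ keeps exactly the terms with exponent outside $q\Gamma$. Telescoping gives
\[f+\Phi_\theta(\eta)-\eta=f_0+\Pi\Big(\sum_{j\ge0}\Psi^j(f_-)\Big),\]
which is reduced.

(ii) If $\gamma=v(\eta)<0$, then $q\gamma$ lies in the support of $\Phi_\theta(\eta)-\eta$. If $\eta$ has positive exponents, then the least of them lies in that support. Both are impossible.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\Lambda$ be an algebra, possibly of infinite dimension, with an automorphism $\theta$, and put $\varphi=\Phi_\theta$. Let $J$ be an ideal with $\theta(J)=J$ and $J^n=0$. Let $a\in D+J((\Gamma))$ with $D\in\Lambda^\times$, and suppose that $v(a)\ge-c$ with $c\ge0$. Then there is $h\in1+J((\Gamma))$ such that $\varphi(h)ah^{-1}$ is reduced and has valuation at least $-(q+n)^nc$.
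\end{lemma}
\begin{proof}
Let $f$ be the sum of the terms of $a$ whose exponents are not allowed in a reduced series. Suppose that $f$ has coefficients in $J^j$. This holds for $j=1$. If $\eta\in J^j((\Gamma))$ and $h=1+\eta$, then
\[\varphi(h)ah^{-1}\equiv (a-f)+D\big(D^{-1}f+\Phi_{\theta'}(\eta)-\eta\big)\pmod{J^{j+1}((\Gamma))},\]
where $\theta'(w)=D^{-1}\theta(w)D$. By Lemma \ref{lem:add}(i) with $W=J^j$, we can make the right side reduced with $v(\eta)\ge-c$. Then $v(\varphi(h))\ge-qc$ and $v(h^{-1})\ge-(n-1)c$, so the new series has valuation at least $-(q+n)c$. It still lies in $D+J((\Gamma))$, and it satisfies our assumption with $j+1$ in place of $j$. After $n-1$ steps it is reduced.
\end{proof}

For a reduced series $a=D+\sum_{\gamma<0}a_\gamma x^\gamma$ with $D\in\Lambda^\times$, let $\mA(a)$ be the subalgebra of $\Lambda$ generated by the elements
\[D^{-j-1}a_\gamma D^{j}\qquad(\gamma<0,\ j\ge0).\]
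This algebra is compatible with specialization of the coefficients. The next lemma relates it to the Galois action.

\begin{lemma}\label{lem:span}
Let $\Lambda$ be a finite-dimensional algebra with a nilpotent ideal $J$. Let $a\in\Lambda((\Gamma))$ be reduced, with constant term $D\in\Lambda^\times$ and all other coefficients in $J$. Regard $a$ as a unit of $\Lambda\otimes E$, where $E=\Fb((\Gamma))$. Then the span of $\rho_a(G_E)$ has the same dimension as $\mA(a)$.
\end{lemma}
\begin{proof}
We have $\Lambda\otimes E=(\Lambda\otimes\Fb)((\Gamma))$, and $\varphi=\Phi_\theta$, where $\theta$ is the Frobenius automorphism of $\Lambda\otimes\Fb$. Choose $y_0\in(\Lambda\otimes\Fb)^\times$ with $\varphi(y_0)=Dy_0$. We may compute $\rho_a$ from the reduced series
\[b=\varphi(y_0)^{-1}ay_0=1+\sum_{\gamma<0}b_\gamma x^\gamma,\qquad b_\gamma=y_0^{-1}D^{-1}a_\gamma y_0 .\]
Since $\varphi^j(b_\gamma)=y_0^{-1}D^{-j-1}a_\gamma D^jy_0$, the $\Fb$-algebra generated by all $\varphi^j(b_\gamma)$ is $y_0^{-1}(\mA(a)\otimes\Fb)y_0$. It is stable under $\varphi$, so it equals $\mA'\otimes\Fb$ for a subalgebra $\mA'$ of $\Lambda$. Thus $\dim\mA'=\dim\mA(a)$, and $\mA'$ is the smallest subalgebra with $b\in\mA'\otimes E$.

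By Proposition \ref{prop:lang}(i), there is $y\in1+(J\cap\mA')\otimes E^{\sep}$ with $\varphi(y)=by$. Define $\rho_b$ by this solution, and let $\mB$ be the span of $\rho_b(G_E)$. Then $\mB$ is a subalgebra of $\mA'$. It remains to prove that $\dim\mA'\le\dim\mB$.

By Proposition \ref{prop:lang}(ii), there is $y'\in1+(J\cap\mB)\otimes E^{\sep}$ with $\rho_b(\sigma)=y'^{-1}\sigma(y')$ for all $\sigma$. Put $b'=\varphi(y')y'^{-1}\in\mB\otimes E$. We are free to multiply $y'$ on the left by elements of $1+(J\cap\mB)\otimes E$. By Lemma \ref{lem:normal}, we may therefore assume that $b'$ is reduced. By Proposition \ref{prop:lang}(i) over $\Fb$, we may also assume that its constant term is $1$.

The element $h=y'y^{-1}$ is fixed by $G_E$, so $h\in1+J\otimes E$, and it satisfies $\varphi(h)b=b'h$. Write $h=h_0+\eta$, where $h_0$ is the constant term. If $\eta\in J^j\otimes E$, then
\[\varphi(\eta)-\eta\equiv b'h_0-\varphi(h_0)b\pmod{J^{j+1}\otimes E}.\]
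The right side is reduced. Lemma \ref{lem:add}(ii), applied to $(\Lambda/J^{j+1})\otimes\Fb$, shows that $\eta\in J^{j+1}\otimes E$. By induction, $\eta=0$. Comparing constant terms now gives $\varphi(h)=h$, that is, $h\in\Lambda^\times$. Hence $b=h^{-1}b'h$ lies in $(h^{-1}\mB h)\otimes E$, and so $\mA'\subseteq h^{-1}\mB h$.
\end{proof}

Each upper ramification group is the image of the Galois group of such a field $E$. For an irrational number $u>0$, put
\[\Gamma_u=\Q+\Z u,\qquad E_u=\Fb((\Gamma_u)).\]
Let $\iota_u:K\to E_u$ be the continuous $\F_q$-embedding with $\iota_u(x)=x+x^{1+u}$. It preserves valuations. We extend it to the separable closures and obtain a homomorphism $G_{E_u}\to G_K$.

\begin{lemma}\label{lem:disc}
For every finite Galois extension $L/K$ with group $G$, the image of $G_{E_u}$ in $G$ is $G^u$.
\end{lemma}
\begin{proof}
Let $H$ be this image. As $E_u$ contains $\Fb$, the group $H$ lies in the inertia group. Replacing $K$ by the maximal unramified subextension, we may assume that $L/K$ is totally ramified of degree $e$. Write $x=P(\pi)$, where $\pi$ is a uniformizer of $L$ and $P$ is a power series over the constant field. Weierstrass preparation gives
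\[P(T)-x=U(T)\prod_{\sigma\in G}(T-\sigma\pi),\]
where $U$ is a unit in the ring of power series over the valuation ring of $K$.

We also regard $L$ as a subfield of $\Fb((\Q))\subset E_u$, by an embedding which sends $x$ to $x$ and agrees with $\iota_u$ on constants. Put $\varpi=\iota_u(\pi)$. Then $P(\varpi)=x+x^{1+u}$ and $|H|=[E_u(\varpi):E_u]$. Choose the second embedding so that $w=\varpi-\pi$ has the largest valuation among the elements $\varpi-\sigma\pi$. Substituting $T=\varpi$ above, we find
\[1+u=\sum_{\sigma\in G}v(\varpi-\sigma\pi)=\sum_{\sigma\in G}\min\{v(w),i(\sigma)/e\}.\]
By \eqref{eq:herbrand}, this says that $u=\mH(r)$ for $r=e\,v(w)-1$. Hence $G^u=\{\sigma: i(\sigma)/e\ge v(w)\}$, and the same equation shows that $|G^u|\,v(w)\in u+\Q$. Thus $v(w)$ has order $|G^u|$ modulo $\Gamma_u$, which gives $|H|\ge|G^u|$.

Conversely, let $\sigma\in H$. Then $\iota_u(\sigma\pi)$ is conjugate to $\varpi$ over the complete field $E_u$, which contains $\pi$. Hence $v(\iota_u(\sigma\pi)-\pi)=v(w)$. It follows that $i(\sigma)/e=v(\iota_u(\sigma\pi)-\varpi)\ge v(w)$, so $\sigma\in G^u$.
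\end{proof}

\subsection{Differents of extensions with linear Galois groups}
Fix $n\ge1$. For a commutative algebra $R$, let $\Lambda(R)$ be the algebra of upper triangular $n\times n$ matrices over $R$, and let $J(R)$ be the ideal of strictly upper triangular matrices. We call a continuous homomorphism $\rho:G_K\to\Lambda(k)^\times$ \emph{admissible} if $k$ is a finite extension of $\F_q$ and the inertia group is mapped into $1+J(k)$. The point of the next lemma is that its bound does not depend on $k$.

\begin{lemma}\label{lem:bounded}
Let $\rho:G_K\to\Lambda(k)^\times$ be admissible with $\wild(\rho)\le B$, and put $M=\lfloor(q+n)^{n+1}(B+1)\rfloor$. Then $\rho$ is conjugate to $\rho_a$ for some
\begin{equation}\label{eq:shape}
a=D+\sum_{j=1}^MA_jx^{-j},\qquad D\in\Lambda(k)^\times,\quad A_j\in J(k).
\end{equation}
\end{lemma}
\begin{proof}
Let $m=|\rho(G_K)|$, and let $L$ be the compositum of $\F_{q^m}$ and the fixed field of $\ker\rho$. The residue field of $L$ is $\F_{q^m}$, and any lift $\sigma\in\Gal(L/K)$ of its Frobenius automorphism has order $m$. Hence $\Gal(L/K)=I\rtimes\langle\sigma\rangle$, where $I$ is the inertia group.

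Let $K_1$ be the fixed field of $\sigma$. By \eqref{eq:trans} and \eqref{eq:delta}, we have $\delta(K_1/K)=\delta(L/K)\le c$, where $c=B+1$. The trace maps the inverse different of $K_1/K$ onto the valuation ring of $K$. So there is $\xi\in K_1$ with $\sum_{\tau\in I}\tau(\xi)=1$ and $v(\xi)\ge-c$.

Choose $y_0\in(\Lambda(k)\otimes\Fb)^\times$ with $\varphi(y_0)=y_0\rho(\sigma)$. Then $\varphi^m(y_0)=y_0$. Thus $y_0$ lies in $\Lambda(k)\otimes\F_{q^m}$, it is fixed by $I$, and $\sigma(y_0)=y_0\rho(\sigma)$. Put
\[y=y_0\sum_{\tau\in I}\rho(\tau)^{-1}\otimes\tau(\xi)\in\Lambda(k)\otimes L .\]
Reindexing the sum shows that $\tau(y)=y\rho(\tau)$ for $\tau\in I$. Since $\sigma(\xi)=\xi$, it also shows that $\sigma(y)=y\rho(\sigma)$.

By admissibility, $y=y_0(1+\eta)$, where $\eta\in J(k)\otimes L$ has coordinates of valuation at least $-c$ in any $\F_q$-basis of $J(k)$. Hence $y$ is invertible, and $a'=\varphi(y)y^{-1}$ lies in $\Lambda(k)\otimes K$. It satisfies $\rho_{a'}=\rho$ and $v(a')\ge-(q+n)c$. As $\Lambda(k)/J(k)$ is commutative, we have $a'\in\rho(\sigma)+J(k)((\Z))$. Now apply Lemma \ref{lem:normal} with $\Gamma=\Z$ and $\theta=\mathrm{id}$.
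\end{proof}

\begin{prop}\label{prop:wo}
For fixed $q$ and $n$, the set of the numbers $\wild(\rho)$ with $\rho$ admissible is well-ordered.
\end{prop}
\begin{proof}
Suppose that $\rho_i:G_K\to\Lambda(k_i)^\times$, for $i\ge1$, are admissible and that $\wild(\rho_i)$ is strictly decreasing. By Lemma \ref{lem:bounded}, we may assume that $\rho_i=\rho_{a_i}$, where all $a_i$ have the form \eqref{eq:shape} with the same $M$.

We first construct a generic member of this sequence. Let $R_0$ be the polynomial ring over $\F_q$ in indeterminates for the entries of $D,A_1,\dots,A_M$, with the diagonal entries of $D$ inverted. Each $a_i$ defines a homomorphism $\lambda_i:R_0\to k_i$. Since $R_0$ is Noetherian, there is an infinite set $S$ of indices for which $\mathfrak a=\bigcap_{i\in S}\ker\lambda_i$ is maximal among the ideals obtained from infinite sets in this way. Put $R=R_0/\mathfrak a$. By maximality, a nonzero element of $R$ is killed by $\lambda_l$ for only finitely many $l\in S$.

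We also write $\lambda_l$ for the induced maps $\Lambda(R)^{\otimes m}\to\Lambda(k_l)^{\otimes m}$. A finite-dimensional subspace $W$ of $\Lambda(R)$ is a finite set, so $\lambda_l$ is injective on $W$, and hence on $W^{\otimes m}$, for all large $l\in S$. Consequently, for every $m\ge1$ the following holds.
\begin{itemize}
\item[$(*)$] On each finite-dimensional subspace of $\Lambda(R)^{\otimes m}$, the map $\lambda_l$ is injective for all large $l\in S$.
\end{itemize}
Let $a\in\Lambda(R)[x^{-1}]$ be the element of the form \eqref{eq:shape} given by the indeterminates. Then $\lambda_l(a)=a_l$ for every $l\in S$.

Now fix $i\in S$ and an irrational $u>0$, and put $m=|\rho_i(G_K^u)|$. We claim that
\begin{equation}\label{eq:semi}
|\rho_l(G_K^u)|\ge m\qquad\text{for all large }l\in S .
\end{equation}
Substitute $x+x^{1+u}$ for $x$ in $a$, and take the $m$-th tensor power. The result lies in $D^{\otimes m}+J'((\Gamma_u))$, where $J'$ is the nilpotent ideal of $\Lambda(R)^{\otimes m}$ generated by the $m$ copies of $J(R)$. Lemma \ref{lem:normal}, with $\theta=\mathrm{id}$, transforms it into a reduced series $b$.

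The maps $\lambda_l$ act coefficientwise on Hahn series. They commute with products and with $\varphi$, and they preserve reducedness. So the homomorphism on $G_{E_u}$ attached to $\lambda_l(b)$ is conjugate to the restriction of $\rho_l^{\otimes m}$, and $\mA(\lambda_l(b))=\lambda_l(\mA(b))$. Lemmas \ref{lem:span} and \ref{lem:disc} yield
\begin{equation}\label{eq:dim}
\dim\lambda_l(\mA(b))=\dim\operatorname{span}\{z^{\otimes m}: z\in\rho_l(G_K^u)\}\qquad(l\in S).
\end{equation}

For $l=i$, the right side equals $m$. Indeed, the $m$ elements of $\rho_i(G_K^u)$ lie in $1+J(k_i)$, so no two are proportional. Given one of them, $z$, we can choose $m$ linear forms which are nonzero at $z$ and such that each of the other elements is killed by one of these forms. The tensor product of the forms is nonzero at $z^{\otimes m}$ and vanishes at the other $m-1$ tensor powers.

It follows that $\mA(b)$ contains an $m$-dimensional subspace. By $(*)$, the left side of \eqref{eq:dim} is at least $m$ for all large $l\in S$. The right side is at most $|\rho_l(G_K^u)|$. This proves \eqref{eq:semi}.

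Since \eqref{eq:semi} holds for almost every $u>0$, Fatou's lemma gives $\wild(\rho_i)\le\liminf_{l\in S}\wild(\rho_l)$. This contradicts the assumption that the sequence is strictly decreasing.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\Delta(q,n)$ be the set of the numbers $\delta(L/K)$, where $L$ runs through the finite Galois extensions of $K=\F_q((x))$ with $\mu(\Gal(L/K))\le n$. Then $\Delta(q,n)$ is well-ordered.
\end{theorem}
\begin{proof}
Let $G=\Gal(L/K)\le\GL_n(k)$. Let $I$ be the inertia group and $P$ its Sylow $p$-subgroup, which is normal in $G$. Choose $\tau\in I$ generating $I/P$. The set $\Sigma=\{1-1/m: m\in\Z,\ m\ge1\}$ is well-ordered. In each of two cases, we place $\delta(L/K)$ in a well-ordered set depending only on $q$ and $n$.

\emph{Case 1: $k$ has characteristic $p$.} We may assume that $k$ is finite and contains $\F_q$ and all eigenvalues of the elements of $G$. The normal $p$-subgroup $P$ acts trivially on the direct sum $V'$ of the composition factors of $k^n$. In $G/P$, the element $\tau$ is conjugate to $\tau^q$. Hence the $q$-th power map permutes the eigenvalues of $\tau$ on $V'$. As $I/P$ has order prime to $p$, it follows that $\tau^N$ acts trivially on $V'$, where $N=q^{n!}-1$.

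Let $K'=K(x^{1/N})$, which is again a Laurent series field over $\F_q$. Its inertia group acts trivially on $V'$, so $G_{K'}$ acts on each composition factor through a cyclic group. In a suitable basis of $k^n$, the representation $\rho'$ of $G_{K'}$ is therefore admissible. By \eqref{eq:delta} and \eqref{eq:tame}, we have $\delta(L/K)\in\Sigma+\wild(\rho')/N$. Proposition \ref{prop:wo} finishes this case.

\emph{Case 2: $k$ has characteristic different from $p$.} We may assume that $k$ is algebraically closed. The $p$-group $P$ is then conjugate to a group of monomial matrices, so it has an abelian subgroup of index at most $n!$. Hence it has a characteristic abelian subgroup $P_0$ of index at most $(n!)^2$. The group $P_0$ is diagonalizable, and $\tau$ permutes its weight spaces. So $\tau^{n!}$ preserves each weight space and commutes with $P_0$. Thus $A=\langle P_0,\tau^{n!}\rangle$ is abelian, and $[I:A]\le(n!)^3$.

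Let $K'=L^A$, so that $e(K'/K)=[I:A]$. By the Hasse--Arf theorem, the upper ramification groups of $L/K'$ jump only at integers. By \eqref{eq:delta}, the number $\delta(L/K')$ is then a finite sum of elements of $\Sigma$. In \eqref{eq:trans}, the term $d(K'/K)$ is a nonnegative integer and the denominator takes finitely many values. This finishes the proof.
\end{proof}

\subsection{The global bounds}

\begin{prop}\label{prop:linear}
For all $q$ and $n$ there is a constant $C_0(q,n)$ with the following property. If $g(F)\ge2$ and $G\le\Aut(F/\F_q)$ satisfies $\mu(G)\le n$, then $|G|\le C_0(q,n)(g(F)-1)$.
\end{prop}
\begin{proof}
Put $\beta=(2g(F)-2)/|G|>0$. We need a positive lower bound for $\beta$, so we may assume that $\beta\le1$. By \eqref{eq:hur}, every ramified place of $F^G$ has degree at most $6$. The completion at a place of degree $d$ is isomorphic to $\F_{q^d}((x))$, and the decomposition groups are subgroups of $G$. Hence \eqref{eq:hur} expresses $\beta+2$ as a finite sum of elements of
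\[\{2\}\cup\Delta(q,n)\cup\Delta(q^2,n)\cup\dots\cup\Delta(q^6,n).\]
By Theorem \ref{thm:local}, the set of such sums is well-ordered. It therefore has a least element larger than $2$.
\end{proof}

The next lemma adapts the argument used for solvable groups in \cite{SXX26}.

\begin{lemma}\label{lem:simple}
Let $g(F)\ge2$ and let $G\le\Aut(F/\F_q)$ with $|G|>g(F)-1$. Then there are a composition factor $T$ of $G$ and a function field $F'/\F_q$ such that $g(F')\ge2$, $T\le\Aut(F'/\F_q)$ and
\[\frac{|G|}{g(F)-1}\le\kappa^2\,\frac{|T|}{g(F')-1}.\]
\end{lemma}
\begin{proof}
By \eqref{eq:sub}, we have $g(F^G)\le1$. So a chief series of $G$ has consecutive terms $N>M$ with $g(F^N)\le1<g(F^M)$. The group $G/N$ acts faithfully on $F^N$, and \eqref{eq:kappa} gives $[G:N]\le\kappa$.

The chief factor $N/M$ is a direct product of simple groups. Hence there is a chain of normal subgroups of $N$, running from $N$ to $M$, with simple quotients. It has consecutive terms $N'>M'$ with $g(F^{N'})\le1<g(F^{M'})$. As before, $[N:N']\le\kappa$. Take $T=N'/M'$ and $F'=F^{M'}$. Then $|G|\le\kappa^2|T|\,|M'|$, and $|M'|\le(g(F)-1)/(g(F')-1)$ by \eqref{eq:sub}.
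\end{proof}

Let $s=s(q)$ be the least integer with $s!/2>\kappa$. Note that $s\ge6$.

\begin{lemma}\label{lem:large}
Let $g(F)\ge2$, let $T\le\Aut(F/\F_q)$, and let $m\ge2s+2$.
\begin{itemize}
\item[\rm(i)] If $T=A_m$, then $|T|\le m^s(g(F)-1)$.
\item[\rm(ii)] If $T$ is a classical simple group with natural module $\F_\ell^m$, then
\[|T|\le\ell^{sm}(g(F)-1)\le|T|^{4s/m}(g(F)-1).\]
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $H\le T$ satisfies $|N_T(H)/H|>\kappa$. Since $N_T(H)/H$ acts faithfully on $F^H$, we have $g(F^H)\ge2$ by \eqref{eq:kappa}. Then \eqref{eq:sub} gives $|H|\le g(F)-1$, that is, $|T|\le[T:H](g(F)-1)$. It suffices to find such a subgroup of small index.

In (i), let $H$ be the pointwise stabilizer of $s$ points. Its index is at most $m^s$, and $N_T(H)/H$ contains $A_s$.

In (ii), take $S$ and $U$ as in Proposition \ref{prop:cfsg}(c). Let $H$ be the image in $T$ of the group of elements of $S$ that act on $U$ as scalars. Its index is at most the number $\ell^{sm}$ of $\F_\ell$-linear maps $U\to\F_\ell^m$. The stabilizer of $U$ normalizes $H$, so $N_T(H)/H$ contains $\PSL_s(\F_\ell)$, and hence $A_s$. The last inequality follows from $|T|\ge\ell^{m^2/4}$.
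\end{proof}

\begin{theorem}\label{thm:upper}
Let $F$ be a function field of genus $g\ge2$ with full constant field $\F_q$, and let $G\le\Aut(F/\F_q)$. The following bounds hold, with constants depending only on the indicated parameters.
\begin{itemize}
\item[\rm(i)] If $\mu(T)\le n$ for every composition factor $T$ of $G$ whose order is divisible by $p$, then $|G|\le C(q,n)(g-1)$.
\item[\rm(ii)] For every $\varepsilon>0$, we have $|G|\le C(q,\varepsilon)\,g^{1+\varepsilon}$.
\item[\rm(iii)] If every classical composition factor of $G$ has its natural module over a field with at most $\ell_0$ elements, then $|G|\le g\exp\big(C(q,\ell_0)\sqrt{\log g}\,\big)$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $|G|>g-1$. Take $T$ and $F'$ as in Lemma \ref{lem:simple}, and put $r=|T|/(g(F')-1)$. Then $|G|\le\kappa^2r(g-1)$.

(i) If $p\nmid|T|$, then $r\le84$ by Hurwitz's bound \cite[Theorem 11.56]{HKT08}. Otherwise $r\le C_0(q,n)$ by Proposition \ref{prop:linear}.

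(ii) Put $\alpha=\varepsilon/(1+\varepsilon)$. Choose $m_0\ge2s+2$ such that $4s/m\le\alpha$ and $m^s\le(m!/2)^\alpha$ for all $m\ge m_0$. If $T$ is alternating or classical with $m\ge m_0$, then $r\le|T|^\alpha\le|G|^\alpha$ by Lemma \ref{lem:large}. In every other case, Proposition \ref{prop:cfsg} gives $\mu(T)\le\max\{\mu_0,m_0^2\}$, so $r$ is bounded by Proposition \ref{prop:linear}. Hence $|G|^{1-\alpha}\le C_1g$, where $C_1$ depends only on $q$ and $\varepsilon$. The assertion follows because $1/(1-\alpha)=1+\varepsilon$.

(iii) If $T=A_m$ with $m\ge2s+2$, then $m\le\log_2|T|$ and $r\le m^s$. If $T$ is classical with $m\ge2s+2$, then $m\le2\sqrt{\log_2|T|}$ and $r\le\ell_0^{sm}$. In every other case, $r$ is bounded in terms of $q$, as in (ii). Thus $\log r\le C_2\sqrt{\log|G|}$ with $C_2=C_2(q,\ell_0)$. By (ii), $\log|G|$ is at most a constant multiple of $\log g$. This proves (iii).
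\end{proof}

\section{An explicit family with large automorphism groups}\label{sec:4}
Theorem \ref{thm:upper}(i) shows that a counterexample to the conjecture must involve simple groups $T$ with $\mu(T)$ unbounded. We now obtain one from the groups $\PGL_n(\F_q)$ and list some of its parameters.

\subsection{An explicit construction}
Let $n\ge3$ and put $Q=q^{n-1}$. Consider the polynomial
\[f(Z)=Z^{q^n}+tZ^q+tZ\in\F_q(t)[Z].\]
It is separable and $\F_q$-linear, so its roots form an $n$-dimensional vector space $V$. Let $\widetilde F_n=\F_q(t)(V)$. The Galois group of $\widetilde F_n/\F_q(t)$ is a subgroup of $\GL(V)$. Since $f$ is monic and $f'=t$, only the zero $P_0$ and the pole $P_\infty$ of $t$ can ramify.

We use two standard facts. First, a Laurent series field over $\Fb$ has a unique extension of each degree prime to $p$, and this extension is cyclic. Second, suppose that a cyclic linear group is transitive on the nonzero vectors of an $m$-dimensional space. By Schur's lemma, the space can then be identified with $\F_{q^m}$ so that the group is $\F_{q^m}^*$. Such a group is called a Singer group.

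\begin{prop}\label{prop:zero}
An inertia group of $\widetilde F_n/\F_q(t)$ at $P_0$ is a Singer group of order $q^n-1$.
\end{prop}
\begin{proof}
The polynomial $f(Z)/Z$ is an Eisenstein polynomial of degree $q^n-1$ over $\Fb((t))$. Hence each of its roots generates the cyclic extension of that degree, and the Galois group of this extension is transitive on $V\setminus\{0\}$.
\end{proof}

\begin{prop}\label{prop:infty}
Let $I$ be an inertia group of $\widetilde F_n/\F_q(t)$ at $P_\infty$. There is a line $W\subset V$ such that $I$ fixes $W$ pointwise and contains the maps $z\mapsto z+\lambda(z)$ for all $\lambda\in\Hom(V/W,W)$. The ramification index and the different exponent of $P_\infty$ are
\[e=Q(Q-1),\qquad d=e+Q-2 .\]
\end{prop}
\begin{proof}
Let $K_0=\Fb((1/t))$ with $v(t)=-1$, and let $L=K_0(V)$, so that $I=\Gal(L/K_0)$. The reduction of $f(Z)/t$ is the separable polynomial $Z^q+Z$. By Hensel's lemma, $f$ has $q$ roots in the valuation ring of $K_0$. They form a line $W=\F_q\omega$ with $v(\omega)=0$. The Newton polygon shows that each of the other roots has valuation $-1/(q^n-q)=-1/(q(Q-1))$.

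The map $\psi(z)=z^q-\omega^{q-1}z$ is $\F_q$-linear, has kernel $W$, and commutes with $I$. For $z\in V\setminus W$, the element $\psi(z)$ has valuation $-1/(Q-1)$. Its conjugates lie in $\psi(V)\setminus\{0\}$, which has $Q-1$ elements. So $\psi(z)$ generates the cyclic extension $K_1/K_0$ of degree $Q-1$, and it has a simple pole in $K_1$. Moreover, $I$ acts on $V/W$ as a Singer group.

The group $P=\Gal(L/K_1)$ acts trivially on $W$ and on $V/W$. It is therefore identified with a subgroup of $\Hom(V/W,W)$. It is nontrivial, since $-1/(q(Q-1))$ is not in the value group of $K_1$. It is also normal in $I$, and conjugation by $I$ is transitive on the nonzero elements of $\Hom(V/W,W)$. Hence $P=\Hom(V/W,W)$, which has order $Q$, and $e=Q(Q-1)$.

It remains to compute $d$. The nonzero homomorphisms $P\to\F_p$ are the maps
\[\chi_z(\sigma)=\mathrm{Tr}_{\F_q/\F_p}\big((\sigma z-z)/\omega\big),\qquad z\in V\setminus W .\]
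The element $\zeta=z/\omega+(z/\omega)^p+\dots+(z/\omega)^{q/p}$ satisfies $\sigma\zeta-\zeta=\chi_z(\sigma)$ and
\[\zeta^p-\zeta=\psi(z)/\omega^q .\]
The right side has a simple pole in $K_1$, so $\chi_z$ has conductor exponent $2$. The conductor--discriminant formula \cite[Chapter VI, \S3]{Se79} gives $d(L/K_1)=2(Q-1)$. Since $K_1/K_0$ is tame, we obtain
\[d=2(Q-1)+Q(Q-2)=e+Q-2 .\qedhere\]
\end{proof}

\begin{prop}\label{prop:group}
The Galois group of $\widetilde F_n/\F_q(t)$ is $\GL(V)$, and $\F_q$ is the full constant field of $\widetilde F_n$.
\end{prop}
\begin{proof}
Let $H\le\GL(V)$ be the Galois group of $f$ over $\Fb(t)$. It contains both inertia groups. By Proposition \ref{prop:infty}, it contains all transvections with center $W$. By Proposition \ref{prop:zero}, it is transitive on the lines of $V$. So it contains all transvections, and hence $\SL(V)$. The determinant on a Singer group is the norm $\F_{q^n}^*\to\F_q^*$, which is surjective. Thus $H=\GL(V)$. The Galois groups of $f$ over $\F_q(t)$ and over $\Fb(t)$ are therefore equal, and there is no constant field extension.
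\end{proof}

Let $F_n$ be the subfield of $\widetilde F_n$ fixed by the scalars. A linear map fixes $z^{q-1}$ for all $z\in V$ exactly when it is a scalar. Hence $F_n$ is the splitting field of $X^{(q^n-1)/(q-1)}+tX+t$ over $\F_q(t)$.

\begin{theorem}\label{thm:lower}
For every prime power $q$ and every $n\ge3$, the function field $F_n$ has full constant field $\F_q$, and $\PGL_n(\F_q)\le\Aut(F_n/\F_q)$. Its genus $g$ is given by
\begin{equation}\label{eq:genus}
2g-2=|\PGL_n(\F_q)|\cdot\frac{Q^2-(q+2)Q+2}{Q(Q-1)(qQ-1)},\qquad Q=q^{n-1}.
\end{equation}
We have $g\ge2$ and
\[|\Aut(F_n/\F_q)|>2q^n(g-1)>g\,q^{\sqrt{\log_qg}} .\]
In particular, the conjecture of Stichtenoth, Xing and Xing is false for every $q$.
\end{theorem}
\begin{proof}
The first two assertions follow from Proposition \ref{prop:group}. A Singer group contains the scalars, so $P_0$ is tamely ramified in $F_n$ with index $(q^n-1)/(q-1)$. An inertia group at $P_\infty$ fixes a nonzero vector and thus contains no nontrivial scalar. Hence $P_\infty$ has the same ramification index and different exponent in $F_n$ as in $\widetilde F_n$. By \eqref{eq:hur},
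\[\frac{2g-2}{|\PGL_n(\F_q)|}=\frac{Q-2}{Q(Q-1)}-\frac{q-1}{q^n-1},\]
which is \eqref{eq:genus}. Since $Q\ge q^2\ge q+2$, this number is positive, and $g\ge2$. It is also smaller than
\[\frac1Q-\frac{q-1}{q^n}=\frac1{q^n}.\]
Hence $|\PGL_n(\F_q)|>2q^n(g-1)\ge q^ng$. Finally, $g<|\PGL_n(\F_q)|<q^{n^2}$, so $n>\sqrt{\log_qg}$.
\end{proof}

\subsection{Numerical results}
Table \ref{tab:2} lists some values obtained from \eqref{eq:genus}. For $n=3$, the formula becomes $g=\frac12q(q-1)(q^3-2q-2)+1$. This is the genus of the Dickson--Guralnick--Zieve curve \cite{GKT19}, on which $\PGL_3(\F_q)$ acts. For $q=2$ and $n=3$, we recover the parameters of the Klein quartic. For each fixed $q$, the last column is asymptotic to $2q^n$ as $n\to\infty$.

\begin{table}[ht]
\centering\small
\caption{Parameters of the function fields $F_n$}\label{tab:2}
\medskip
\begin{tabular}{@{}ccrrr@{}}
\toprule
$q$ & $n$ & $|\PGL_n(\F_q)|$ & Genus $g$ & $|\PGL_n(\F_q)|/(g-1)$\\ \midrule
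2 & 3 & 168 & 3 & 84.0\\
2 & 4 & 20\,160 & 409 & 49.4\\
2 & 5 & 9\,999\,360 & 130\,369 & 76.7\\
2 & 6 & 20\,158\,709\,760 & 144\,829\,441 & 139.2\\
2 & 7 & 163\,849\,992\,929\,280 & 614\,680\,657\,921 & 266.6\\
3 & 3 & 5\,616 & 58 & 98.5\\
3 & 4 & 12\,130\,560 & 64\,369 & 188.5\\
4 & 3 & 60\,480 & 325 & 186.7\\ \bottomrule
\end{tabular}
\end{table}

\end{document}
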